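\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The resolution theorem for singular Legendrian knots]{A short proof of the resolution theorem for singular Legendrian knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"acke proved that the infinitely generated Chekanov--Eliashberg dg-algebra of a singular Legendrian in $\R^3$ is quasi-isomorphic to the finitely generated dg-algebra of a bordered Legendrian, its resolution. We give a direct proof, valid over any field and for partial resolutions. Each singularity determines a dg-module, which a sweep across the front shows to be acyclic. The part of the algebra that the resolution discards is filtered by copies of these modules.
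\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An--Bae \cite{AB20} attached a Chekanov--Eliashberg dg-algebra to each Legendrian graph in $\R^3$. Asplund--Ekholm \cite{AE21} recovered it from holomorphic curves, as a special case of an invariant of skeleta of Weinstein hypersurfaces. Every singularity contributes a copy of the internal algebra of Ekholm--Ng \cite{EN15}, which has generators $t^p_{ij}$ for all winding numbers $p\ge0$. The algebra is therefore infinitely generated. B\"acke \cite{Bac23} showed that it nevertheless has a finitely generated model, obtained by replacing the singularities with half-twists.

The substance of this theorem is that, in a suitable front, the generators with $p\geq 1$ can be discarded. The proof in \cite{Bac23} attaches auxiliary strands to the singularities. It compares the enlarged algebra with the small one using a computation of the cohomology of the internal algebra. It then makes the new idempotents exact by a global isotopy and removes them one at a time.

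Our proof stays in a single diagram and needs none of these steps. The generators $t^0_{ij}$ at a singularity $t$ are the matrix entries of the differential of a dg-module $M_t$ over the small algebra. We make two observations.
\begin{enumerate}
\item Each vertical line across the front carries a similar module. As the line moves to the right, the module gains the summand $M_t$ at a singularity $t$, and its cohomology is otherwise unchanged. The last module is zero, so every $M_t$ is acyclic.
\item Cutting a word at its last letter $t^p_{ij}$ with $p\ge1$ shows that, modulo the small algebra, the large one is filtered by tensor products with the modules $M_t$.
\end{enumerate}

The small algebra and its identification with the algebra of the resolution are due to B\"acke. The half-disks that define our modules are those of Sivek \cite{Siv11}; see \cite{NRSSZ20,Su17} for signed versions. The sweep in (1) is the Morse complex sequence of an augmentation \cite{FR11,Hen11,HR15}, with coefficients in the dg-algebra itself. The relation between the internal algebra and acyclic complexes appears, for augmentations, in the work of An--Bae--Su \cite{ABS22,ABS19}. Step (2) was suggested by Drinfeld's dg quotient \cite{Dri04}: the generators with $p\ge1$ serve to kill $M_t$, and killing an object that is already zero should change nothing. Etg\"u--Lekili \cite[Theorem 12]{EL19} showed earlier that the generators with $p\ge2$ can be discarded within the internal algebra. We use no result from these papers except the foundational facts in Theorem \ref{thm:foundations}.

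\subsection*{Outline}
The theorem is stated below. Section 2 recalls the dg-algebra and the half-disk rules that compute its differential. Section 3 contains the proof, and Section 4 gives two examples.

\subsection{Finitely generated models}
Let $\Lambda\subset\R^3$ be a singular Legendrian, the skeleton of a Weinstein hypersurface with subcritical part $V_0$. We regard $\Lambda$ as a compact Legendrian graph and abbreviate $CE^*(\Lambda;V_0;\R^4)$ to $CE^*(\Lambda)$. The same notation is used for bordered Legendrians, and $\simeq$ denotes a chain of quasi-isomorphisms of dg-algebras.

After an isotopy, $\Lambda$ has \emph{all singularities to the sides}. This means that the singularities lie on two planes $x=x_0$ and $x=x_1$, with $x_0<x_1$, and everything else lies strictly between them. We speak of \emph{left} and \emph{right} singularities accordingly. For a set $S$ of singularities, $\Lambda^{\bullet,S}$ is the bordered Legendrian obtained by resolving those in $S$; see Definition \ref{def:resolution}.

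\begin{theorem}[Theorem \ref{thm:resolution}]\label{thm:intro}
Let $\Lambda\subset\R^3$ be a singular Legendrian with all singularities to the sides, and let $S$ be any set of its singularities. Over every field,
\[
CE^*(\Lambda)\simeq CE^*(\Lambda^{\bullet,S}).
\]
\end{theorem}

When $S$ contains all singularities, $\Lambda^{\bullet,S}$ is the smooth resolution $\Lambda^\bullet$, and its algebra is finitely generated. This case and the case $S=\{t\}$ make up B\"acke's main theorem \cite[Theorems 1.3 and 4.19]{Bac23}.

\section{Chekanov--Eliashberg dg-algebras for singular Legendrians}

This section is a review. We fix a field $\kk$ and an integer Maslov potential $m$, which is greater by one on the upper branch of each cusp than on the lower. For a strand numbered $i$, we write $m_i$ for its potential, $\sigma_i=(-1)^{m_i}$, and $e_i$ for the idempotent of its edge. Over $\Z_2$, where the computations of \cite{Bac23} take place, all signs below can be ignored.

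\subsection{The algebra of a front}\label{ssec:algebra}
Call a front \emph{right-facing} if at every singularity all half-edges point to the right. We only need to describe the algebra for such fronts. They may be compact, or bordered with ends on the right.

The Ng resolution \cite{Ng03,ABS22} turns the front into a Lagrangian diagram. A left cusp becomes a smooth left cap. A right cusp becomes a crossing followed by a right cap, and these bound a small loop. Crossings and singularities are kept. At each crossing the left and right quadrants are positive, and the other two are negative.

The algebra $A=CE^*(\Lambda)$ is a path algebra over $\kk$ with one idempotent for each edge. It has two kinds of generators.
\begin{itemize}
\item Each crossing or right cusp gives a generator $c\in e_kAe_{k+1}$ of degree $m_{k+1}-m_k$. Here $k$ and $k+1$ are the upper and lower strands entering it from the left.
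\item Each singularity $t$, with half-edges $1,\dots,n$ from top to bottom, gives generators $t^p_{ij}\in e_iAe_j$ of degree $1-2p+m_j-m_i$. For $p=0$ they exist when $i<j$, and we put $t^0_{ij}=0$ otherwise. For $p\ge1$ they exist for \emph{all} pairs $(i,j)$.
\end{itemize}
The differential satisfies $\partial(ab)=(\partial a)b+(-1)^{|a|}a\,\partial b$, and
\begin{equation}\label{eq:internal}
\partial t^p_{ij}=\delta_{p1}\delta_{ij}e_i+\sum_{q=0}^p\sum_k\sigma_i\sigma_k\,t^q_{ik}t^{p-q}_{kj}.
\end{equation}

For a crossing $c$ of the diagram, $\partial c$ counts immersed disks in the plane with boundary on the diagram and one positive corner, at $c$. The other corners are negative: they fill a negative quadrant at a crossing, or a sector at a singularity. A sector that runs clockwise from half-edge $i$ to half-edge $j$, passing the leftward direction $p$ times, is labelled $t^p_{ij}$. A disk contributes the word of its negative corners, read counter-clockwise. It also carries a factor $-1$ for each corner in the bottom or right quadrant of a crossing of even degree. Words are written in the opposite order in \cite{Bac23}, which does not affect any statement.

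\begin{theorem}[\cite{AB20,AE21,ABS22}]\label{thm:foundations}
\leavevmode
\begin{enumerate}
\item For compact $\Lambda$, the algebra above is a model of $CE^*(\Lambda;V_0;\R^4)$.
\item The quasi-isomorphism type of $CE^*(\Lambda)$ is invariant under Legendrian isotopy of singular Legendrians, and under compactly supported Legendrian isotopy of bordered ones.
\end{enumerate}
\end{theorem}

For (1), see \cite[Lemma 7.1]{AE21} and \cite[Lemma 2.2.16]{ABS22}. For (2), see \cite{AB20,AE21} and \cite[Theorem 3.3.15]{ABS22}. We will use (2) only to turn right singularities around.

\subsection{Half-disks}
Perturb the front so that its crossings, cusps and singularities have distinct $x$-coordinates. Take a vertical line that avoids them, and number the strands it meets from the top. For $i<j$, a \emph{half-disk} from $i$ to $j$ is an immersed disk to the left of the line, with one side on the line between strands $i$ and $j$, and with only negative corners elsewhere. Let $h_{ij}\in e_iAe_j$ be the signed sum of the words of these half-disks, and put $h_{ij}=0$ for $i\ge j$. The following rules are standard \cite{Siv11,NRSSZ20,Su17}. We include the argument to account for the singularities.

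\begin{lemma}\label{lem:rules}
As the line moves to the right across a right-facing front, the matrix $h$ changes as follows.
\begin{enumerate}
\item[(a)] At a singularity $t$, it gains the diagonal block $(t^0_{ij})$. At a left cusp on the edge $e$, it gains the diagonal block $\left(\begin{smallmatrix}0&e\\0&0\end{smallmatrix}\right)$. The old entries are unchanged, and entries between old and new strands are zero.
\item[(b)] At a crossing $c$ of strands $k$ and $k+1$, we have $\partial c=h_{k,k+1}$. The new matrix $h'$ has $h'_{k,k+1}=0$ and, for $i<k$ and $j>k+1$,
\begin{align*}
h'_{ik}&=h_{i,k+1}+h_{ik}c, & h'_{kj}&=h_{k+1,j},\\
h'_{i,k+1}&=h_{ik}, & h'_{k+1,j}&=h_{kj}-\sigma_k\sigma_{k+1}\,c\,h_{k+1,j}.
\end{align*}
Its other entries are those of $h$.
\item[(c)] At a right cusp $c$ joining strands $k$ and $k+1$ of the edge $e$, we have $\partial c=e+h_{k,k+1}$. With $h'$ given by the formulas in \textup{(b)}, the new matrix has entries
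\[
h_{ij}+h'_{ik}h'_{k+1,j},\qquad i,j\notin\{k,k+1\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A local maximum of $x$ on a disk is either a corner in a left quadrant, or a right cap with the disk on its inside. In the second case the disk is the small loop, which gives the term $e$ in (c). Every other disk counted by $\partial c$ thus has its positive corner as its only local maximum. Cutting off that corner leaves a half-disk from $k$ to $k+1$, which proves the formulas for $\partial c$.

For the same reason, a half-disk has no local maximum off the line. Its boundary therefore cannot pass round the outside of a left cap, or round the left side of a singularity. Indeed, the vertical cut upwards from such a point would divide it into two pieces, both reaching to the right of the cut, and one of them would have a local maximum off the line. This proves (a).

Now follow a half-disk leftwards. At a crossing, a boundary arc either goes straight on or turns through a negative quadrant, which gives (b). A right cap between the two boundary arcs is either covered by the half-disk, or splits it into an upper and a lower half-disk. Combined with (b) for the crossing of the loop, this gives (c).
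\end{proof}

\section{Stopped subalgebras}

Let $\Lambda$ be compact and right-facing, let $A=CE^*(\Lambda)$, and fix a set $S$ of singularities.

\begin{definition}
A generator $t^p_{ij}$ is \emph{long} if $t\in S$ and $p\ge1$. The \emph{stopped subalgebra} $B\subset A$ is generated by the idempotents and the generators that are not long.
\end{definition}

By Lemma \ref{lem:rules}, all the $h_{ij}$ lie in $B$. Together with \eqref{eq:internal}, this shows that $B$ is closed under $\partial$.

\subsection{The module of a vertical line}
To a vertical line with matrix $h$ we attach the right $B$-module
\begin{equation}\label{eq:module}
M(h)=\bigoplus_j u_jB,\qquad
d(u_jb)=-\sum_i\sigma_i\,u_ih_{ij}b+\sigma_j\,u_j\,\partial b .
\end{equation}
Here $u_j=u_je_j$ has degree $m_j$, and $u_jB$ is a shifted copy of $e_jB$. For a singularity $t$, define $M_t$ by the same formula, with one $u_j$ for each half-edge and with $t^0_{ij}$ in place of $h_{ij}$. The case $p=0$ of \eqref{eq:internal} says that $d^2=0$ on $M_t$.

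\begin{lemma}\label{lem:acyclic}
For every singularity $t$, the complex $M_t$ is acyclic.
\end{lemma}

\begin{proof}
We show, moving the line from left to right, that $M(h)$ is a complex with
\begin{equation}\label{eq:sweep}
H^*M(h)\cong\bigoplus_{t\text{ left of the line}}H^*M_t .
\end{equation}
This suffices, because $M(h)=0$ once the line has passed all of $\Lambda$.

Far to the left both sides of \eqref{eq:sweep} vanish. By rule (a), a singularity $t$ adds the direct summand $M_t$. A left cusp adds a direct summand with basis $u_k,u_{k+1}$ and $du_{k+1}=\pm u_k$, which is acyclic.

At a crossing or right cusp $c$, change basis to
\[
u'_k=u_{k+1}+u_kc,\qquad u'_{k+1}=u_k,\qquad u'_j=u_j\quad(j\ne k,k+1).
\]
Let $\sigma'$ be $\sigma$ with the entries $k$ and $k+1$ exchanged. Then
\begin{equation}\label{eq:basechange}
du'_j=-\sum_i\sigma'_i\,u'_ih'_{ij}+\delta_{jk}\,\sigma_k\,u'_{k+1}(\partial c-h_{k,k+1}).
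\end{equation}
For $j<k$ and $j=k+1$ this is immediate. For $j=k$ it is the Leibniz rule. For $j>k+1$ it is the identity
\[
\sigma_ku_kh_{kj}+\sigma_{k+1}u_{k+1}h_{k+1,j}
=\sigma_{k+1}u'_kh_{k+1,j}+\sigma_ku'_{k+1}\bigl(h_{kj}-\sigma_k\sigma_{k+1}c\,h_{k+1,j}\bigr).
\]
At a crossing the last term of \eqref{eq:basechange} vanishes, so $M(h)\cong M(h')$.

At a right cusp, \eqref{eq:basechange} gives
\[
du'_k=\sigma'_{k+1}u'_{k+1}-\sum_{i<k}\sigma_iu_ih'_{ik}.
\]
We may therefore replace $u'_{k+1}$ by $du'_k$ in the basis. The submodule $u'_kB\oplus(du'_k)B$ is acyclic, so dividing by it preserves cohomology. In the quotient, $u'_k=0$ and $\sigma'_{k+1}u'_{k+1}=\sum_{i<k}\sigma_iu_ih'_{ik}$. Substituting in \eqref{eq:basechange} gives
\[
du_j=-\sum_{i\ne k,k+1}\sigma_iu_i\bigl(h_{ij}+h'_{ik}h'_{k+1,j}\bigr),\qquad j\neq k,k+1.
\]
By rule (c), this is the module of a line just to the right of the cusp.
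\end{proof}

\subsection{Discarding the long generators}

\begin{theorem}\label{thm:stopped}
The inclusion $B\hookrightarrow A$ is a quasi-isomorphism.
\end{theorem}

\begin{proof}
Give a long generator $t^p_{ij}$ weight $2p-1$, and give all other generators weight $0$. Let $F_w$ be the span of the words of total weight at most $w$, so that $F_0=B$ and $\bigcup_wF_w=A$. For a long generator, the constant term and the terms with $0<q<p$ in \eqref{eq:internal} have weight at most $2p-2$. Hence each $F_w$ is a subcomplex, and the weight-preserving part $\bar\partial$ of the differential satisfies
\[
\bar\partial t^p_{ij}=\sum_k\sigma_i\sigma_k\bigl(t^0_{ik}t^p_{kj}+t^p_{ik}t^0_{kj}\bigr).
\]
Cohomology commutes with increasing unions, so it is enough to show that $F_w/F_{w-1}$ is acyclic for each $w\ge1$.

A word of weight $w$ factors uniquely as $g\,t^p_{ij}\,b$, where $t^p_{ij}$ is its last long letter and $b$ is a word in $B$. The words $g$ and $b$ may be idempotents. Let $N_{t,p}$ be the vector space with basis the symbols $[g,i]$, where $i$ is a half-edge at $t$ and $g=ge_i$ is a word of weight $w-2p+1$. Give $[g,i]$ the degree $|g|+1-2p-m_i$. Since $t^p_{ij}$ exists for every pair $(i,j)$, we get an isomorphism of graded vector spaces
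\[
F_w/F_{w-1}\cong\bigoplus_{t\in S,\ p\ge1}N_{t,p}\otimes_\kk M_t,
\qquad g\,t^p_{ij}\,b\longmapsto[g,i]\otimes u_jb .
\]
By the Leibniz rule,
\begin{align*}
\bar\partial(g\,t^p_{ij}\,b)
={}&(\bar\partial g)\,t^p_{ij}\,b+(-1)^{|g|}\sum_k\sigma_i\sigma_k\,g\,t^0_{ik}\,t^p_{kj}\,b\\
&-(-1)^{|g|}\sigma_i\,g\Bigl(-\sum_k\sigma_k\,t^p_{ik}\,t^0_{kj}\,b+\sigma_j\,t^p_{ij}\,\partial b\Bigr).
\end{align*}
The first line changes only the factor $[g,i]$, by an operator $d_N$ of degree one that does not depend on $j$ or $b$. By \eqref{eq:module}, the second line is $(-1)^{|[g,i]|}[g,i]\otimes d(u_jb)$. Thus $\bar\partial=d_N\otimes1+1\otimes d$, with the usual Koszul sign.

By Lemma \ref{lem:acyclic}, there is a $\kk$-linear map $\eta$ of degree $-1$ on $M_t$ with $d\eta+\eta d=1$. The map $1\otimes\eta$ anticommutes with $d_N\otimes1$, so it contracts $N_{t,p}\otimes M_t$.
\end{proof}

For left singularities this recovers \cite[Theorem 4.14]{Bac23}.

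\subsection{The resolution}
A \emph{negative half-twist} on $n$ strands consists of $n$ vertically shifted copies of a left cusp, as in Figure \ref{fig:twist}. Number the copies from the top, and write $i^+$ and $i^-$ for the upper and lower branches of the $i$th. There is one crossing $a_{ij}$ for each $i<j$, between $i^-$ and $j^+$. A \emph{positive half-twist} is made in the same way from right cusps.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.8]
\foreach \i/\y in {1/0,2/-0.6,3/-1.2}{
 \draw[thick] (0,\y) to[out=0,in=180] (5,{\y+1.1}) node[right] {$\i^+$};
 \draw[thick] (0,\y) to[out=0,in=180] (5,{\y-1.1}) node[right] {$\i^-$};
}
\end{tikzpicture}
\caption{A negative half-twist on three strands.}\label{fig:twist}
\end{figure}

Applying the singular Reidemeister move VI \cite{BI09} to each half-edge of a right singularity inserts a positive half-twist and makes all the half-edges point to the right. We call this Legendrian isotopy \emph{turning} the singularity.

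\begin{definition}[{\cite[Definition 4.17]{Bac23}}]\label{def:resolution}
To \emph{resolve} a left singularity, replace it by a negative half-twist. Join either the branches $i^+$ or the branches $i^-$ to its half-edges, in order. Lead the other branches below or above the front to the right border, without further crossings. To resolve a right singularity, turn it, carry it round the outside of the front until it is a left singularity, and resolve that. Resolving all singularities in $S$ gives $\Lambda^{\bullet,S}$.
\end{definition}

\begin{proposition}\label{prop:identify}
If $\Lambda$ is right-facing and $S$ consists of left singularities, then $CE^*(\Lambda^{\bullet,S})$ is isomorphic to $B$.
\end{proposition}

\begin{proof}
Consider the twist that replaces $t\in S$. We have $|a_{ij}|=1+m_j-m_i=|t^0_{ij}|$, so the bottom quadrant of $a_{ij}$ has sign $\sigma_i\sigma_j$. A half-disk in the twist starts at a single cusp $k$. Its upper boundary follows $k^+$ and turns at most once, onto some $i^-$ at $a_{ik}$. Its lower boundary follows $k^-$ and turns at most once, onto some $j^+$ at $a_{kj}$. Hence
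\[
\partial a_{ij}=\sum_{i<k<j}\sigma_i\sigma_k\,a_{ik}a_{kj},
\]
and to the right of the twist $h_{i^+j^+}=a_{ij}$ and $h_{i^-j^-}=\sigma_i\sigma_ja_{ij}$.

Send $t^0_{ij}$ to $a_{ij}$ or to $\sigma_i\sigma_ja_{ij}$, according as the upper or the lower branches are joined to $\Lambda$. Both choices respect \eqref{eq:internal}. Send every other generator of $B$ to itself. This is an isomorphism of graded algebras.

Take a line just to the right of the left singularities. On the strands of $\Lambda$, the isomorphism identifies the matrices $h$ of the two fronts. Indeed, the diagonal blocks agree by construction, and no half-disk joins strands from different twists or singularities, because its boundary path is connected. The free branches meet no further cusp or crossing. By Lemma \ref{lem:rules}, the two matrices therefore continue to agree on the strands of $\Lambda$, and so do the differentials of the remaining generators.
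\end{proof}

\begin{theorem}\label{thm:resolution}
Let $\Lambda$ have all singularities to the sides, and let $S$ be any set of its singularities. Then $CE^*(\Lambda)\simeq CE^*(\Lambda^{\bullet,S})$.
\end{theorem}

\begin{proof}
Turn the right singularities in $S$ and carry them to the left, as in Definition \ref{def:resolution}. Turn each remaining right singularity inside a small neighbourhood of itself. The result $\Lambda'$ is right-facing and Legendrian isotopic to $\Lambda$. Its resolution $(\Lambda')^{\bullet,S}$ differs from $\Lambda^{\bullet,S}$ only by the local turns, which are compactly supported isotopies. Let $B'$ be the stopped subalgebra of $CE^*(\Lambda')$. Then
\[
CE^*(\Lambda^{\bullet,S})\simeq CE^*\bigl((\Lambda')^{\bullet,S}\bigr)\cong B'\simeq CE^*(\Lambda')\simeq CE^*(\Lambda).
\]
The two outer steps are Theorem \ref{thm:foundations}(2). The two inner steps are Proposition \ref{prop:identify} and Theorem \ref{thm:stopped}.
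\end{proof}

\section{Examples}

\begin{example}
Let $\Lambda$ be the unknot with one bivalent left singularity $t$ and one right cusp $c$. Take $S=\{t\}$, $m_1=1$ and $m_2=0$. Then $B=\kk\langle t^0_{12},c\rangle$ with $\partial c=1+t^0_{12}$. In $M_t$ we have $du_2=u_1t^0_{12}$, so $d(u_2+u_1c)=-u_1$ and $M_t$ is visibly acyclic. The algebra $B$ is the tensor algebra of the acyclic complex spanned by $c$ and $\partial c$. Hence $CE^*(\Lambda)\simeq\kk$, in agreement with \cite[Example 7.4]{AE21}.
\end{example}

\begin{example}
Compactness of $\Lambda$ enters only through the vanishing of the last module in the sweep, and it cannot be dropped. Take a single edge running from a univalent left singularity $t$ to the right border, with $S=\{t\}$. Then $B=\kk$, and $M_t$ is one-dimensional. On the other hand, $\partial t^1_{11}=1$, so $A$ is acyclic and the inclusion $B\hookrightarrow A$ is not a quasi-isomorphism.
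\end{example}

\end{document}
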